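\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The laws attainable with parallel fibers]{The laws attainable by homogenization\\ or 3D-1D dimension reduction\\ in elastic materials made of parallel fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
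We determine the possible limit energies of infinite linearly elastic cylinders whose moduli do not depend on the axial variable. Neither the geometry of the cross-section nor the contrast is restricted.

For a thin rod whose elasticity tensor is a variable multiple of a fixed monoclinic tensor, the limits are exactly the energies whose symbol is a complete Bernstein function of the fourth power of the axial wave number. A stiff and a soft phase produce all of them.

For a fixed cross-section, three isotropic phases, one of them nearly incompressible, produce every nonnegative lower semicontinuous quadratic energy that is invariant under axial translations and reflection. The homogeneous laws in this class, including gradient theories of any order, are obtained by periodic homogenization. If the constituents have bounded condition numbers, the limit is at most of second order along the fibers and its interactions decay exponentially across them.
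\end{abstract}

\maketitle

\section{Introduction}

Wood, tendon and bamboo owe their stiffness to fibers that run in one direction, and so do the composites made by drawing, extrusion or pultrusion. These processes allow an elaborate design of the cross-section, but no variation along the axis. When the moduli of the constituents have different orders of magnitude, the material need not obey classical elasticity at the macroscopic scale: second gradients and non-local terms may appear. The known instances of this phenomenon come from particular geometries and particular scalings. Behind them lies the question of which laws a material made of parallel fibers can have at all.

We study this question in linear elasticity, on an infinite cylinder, for dimension reduction and for homogenization.

In the rod problem the cross-section has diameter of order $\eps$ and the elasticity tensor is $a_\eps\C$. Here $\C$ is a fixed monoclinic tensor, for instance an isotropic one, and $a_\eps$ is an arbitrary positive function on the cross-section. We show that the limit models, as $\eps\to0$, are the superpositions of a single elementary model: a Bernoulli--Navier beam tied by springs to a weighted average of the displacement. In terms of the axial wave number $\xi$, they are the complete Bernstein functions of $\xi^4$. The class does not depend on $\C$, and two phases suffice to exhaust it.

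In the homogenization problem the cross-section is fixed. We add a third phase, soft in shear and nearly incompressible, and we find that nothing restricts the limit except the axial symmetries of the cylinder. Although the composite has no structure along its axis, it can reproduce derivatives of any order and general non-local kernels in that direction, as well as across the fibers. A degenerating phase is necessary for this. Without one we prove two restrictions that hold for every contrast: the order along the fibers is at most two, and a mode of wave number $\xi$ interacts across the fibers only over distances of order $1/|\xi|$.

The restrictions rest on a change of unknown under which the strain transforms pointwise, whatever the coefficients are. In a thin rod it removes the Poisson effect, after which the energy is a combination of $1$, $\xi^2$ and $\xi^4$ with nonnegative coefficients. For the converse statements we build thin-walled cross-sections. Small pads read the displacement, a planar truss forms linear combinations of the readings, and further elements supply the dependence on $\xi$. In the rod these are I-beams. In the homogenization problem they are hydraulic cells, which multiply their input by $\xi^2$ and can be connected in series.

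We now discuss the works closest to ours. Pideri and Seppecher \cite{PiS} obtained a second gradient material from a periodic array of very stiff fibers. Non-local and torsional effects were derived by Bellieud and Bouchitt\'e \cite{BB}, Bellieud and Gruais \cite{BG} and Bellieud \cite{Be}. Heterogeneous anisotropic rods of bounded contrast were treated by Murat and Sili \cite{MuS}. Our starting point is the paper of Paroni and Sili \cite{PaS}, who derived a non-local model for a stiff core in a matrix softer by the factor $\eps^2$, and linked it to the homogenization of an array of such rods. We keep their two problems and their rescaling, and let geometry and contrast vary freely. Unlike them, we do not consider clamped ends, triclinic tensors or moduli varying along the axis. Recent work on fibers includes rigidity in finite elasticity \cite{EKR} and operator-norm estimates in a scalar model \cite{CK}.

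Limits of general sequences of composites were studied by Mosco \cite{Mo} in the scalar case. Camar-Eddine and Seppecher \cite{CES} proved that, on a bounded three-dimensional body, every nonnegative lower semicontinuous quadratic energy vanishing on rigid motions is a limit of elastic energies. Their microstructures join distant points by stiff elements in all directions, which is impossible when the moduli do not depend on $x_3$. Higher gradients have also been obtained from trusses that are periodic in the direction of differentiation \cite{ASD}, and strain gradient models from cylinders based on periodic planar graphs \cite{AS}. We know of no earlier characterization of the limits for parallel fibers.

We borrow two tools. One is the description of thin structures by measures and their approximation by thick ones \cite{BBS,BF,Zh}. The other is the synthesis of planar elastic networks, with the observation that bars may cross without interacting, due to Milton and Seppecher \cite{MiS} and Guevara Vasquez, Milton and Onofrei \cite{GMO}. Our use of partial fractions in the rod problem follows Foster's synthesis of electrical networks \cite{Fo}.

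Section \ref{setting} formulates the two problems and Section \ref{results} states the theorems. These are proved in Section \ref{rodproofs} for the rod and in Section \ref{homproofs} for homogenization.

\section{Notation and formulation of the problems}\label{setting}

We write $x=(x',x_3)$ and $u=(u',u_3)$, and identify $\R^2$ with the plane $x_3=0$. The indices $\alpha,\beta$ run over $\{1,2\}$. The symmetrized tensor product is $\odot$, the symmetrized gradient of $u$ is $Eu$, and that of a planar field $v$ is $e(v)$. For a symmetric $3\times3$ matrix $E$ we set $E'=(E_{\alpha\beta})$ and $E''=(E_{\alpha3})$.

A \emph{tensor} is a nonnegative quadratic form $\B[E]$ on symmetric matrices which is monoclinic, that is, unchanged when $E''$ changes sign. We fix a positive definite tensor $\C$. Completing the square gives
\begin{equation}\label{square}
\C[E]=\C'[E'+E_{33}N]+\C''[E'']+YE_{33}^2,
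\end{equation}
where $\C'$ and $\C''$ are positive definite, $Y>0$, and $N$ is a symmetric $2\times2$ matrix. In the isotropic case $Y$ is Young's modulus and $N$ is Poisson's ratio times the identity. We also set $\T[E]=(\tr E)^2$.

Let $\omega\subset\R^2$ be a bounded connected Lipschitz open set and $\Omega=\omega\times\R$. An \emph{energy} is a lower semicontinuous quadratic form $F:L^2(\Omega;\R^3)\to[0,+\infty]$; its domain need not be dense. For $\lambda>0$ let
\begin{equation}\label{yosida}
F^\lambda(u)=\min_{\tilde u}\big\{F(\tilde u)+\lambda\|\tilde u-u\|^2_{L^2(\Omega)}\big\}.
\end{equation}
Limits of energies are understood in the sense of Mosco, that is, of $\Gamma$-convergence for both the weak and the strong topology of $L^2$. By \cite[Theorem 3.26]{At}, $F_n\to F$ if and only if $F_n^\lambda(u)\to F^\lambda(u)$ for all $\lambda$ and $u$, and if and only if the minimizers in \eqref{yosida} converge strongly. These minimizers solve the equilibrium problem with body force $\lambda u$ and restoring force $-\lambda\tilde u$.

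\subsection{The rod problem}

Let $\B(x')$ be a measurable, bounded and uniformly positive definite field of tensors. For $0<\eps\le1$ we set
\begin{equation}\label{energy}
F^\eps_{\B}(u)=\int_\Omega\B(x')[E^\eps u]\,dx\quad\text{if }u\in H^1(\Omega;\R^3),
\end{equation}
and $F^\eps_\B(u)=+\infty$ otherwise, where
$$
(E^\eps u)'=\eps^{-2}(Eu)',\qquad (E^\eps u)''=\eps^{-1}(Eu)'',\qquad (E^\eps u)_{33}=\partial_3u_3 .
$$
Up to the factor $\eps^2$, this is the elastic energy of the displacement $(u'/\eps,u_3)(x'/\eps,x_3)$ of the thin cylinder $\eps\omega\times\R$, see \cite{PaS}.

The rod problem is to find all limits of $F^\eps_{a_\eps\C}$ as $\eps\to0$, where $a_\eps>0$ and $a_\eps,1/a_\eps\in L^\infty(\omega)$. No bound is uniform in $\eps$. A \emph{two-phase composite} is a field $\B$ which, for some integer $j\ge1$, takes only the values $j\C$ (fibers) and $j^{-1}\C$ (matrix).

\subsection{The homogenization problem}

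Here $\eps=1$, and we look for all limits of $F^1_{\B_n}$. In this problem $\omega$ may also be the torus $\R^2/\mathbb Z^2$. A \emph{three-phase composite} is a field $\B$ which, for some integer $j\ge1$, takes only the values
$$
j\C,\qquad j^{-1}\C,\qquad j^{-1}\C+j\T .
$$
If $\C$ is isotropic, so are the three phases, and Poisson's ratio of the last one tends to $1/2$ as $j\to\infty$.

\subsection{Symbols}

An energy is called \emph{axial} if it is invariant under translations in $x_3$ and under the reflection that sends $u$ to $(u',-u_3)(x',-x_3)$. The energies \eqref{energy} are axial.

Let $H=L^2(\omega;\R^2\times\R)$, with elements $U=(v,w)$, scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. For $s>0$ set $|U|_s^2=\|v\|^2+s\|w\|^2$. Quadratic forms are extended to complex fields by adding their values on the real and imaginary parts. If $\hat u$ is the unitary Fourier transform of $u$ in $x_3$, we put
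$$
U_u(\xi)=\big(\hat u'(\cdot,\xi),\ i\xi^{-1}\hat u_3(\cdot,\xi)\big),\qquad\text{so that}\quad \|u\|^2_{L^2(\Omega)}=\int_\R|U_u(\xi)|^2_{\xi^2}\,d\xi .
$$
Throughout the paper $s$ stands for $\xi^2$. For a family $q=(q_s)_{s>0}$ of nonnegative quadratic forms, defined on subspaces of $H$, let
$$
q_s^\lambda(U)=\inf_{\tilde U}\big\{q_s(\tilde U)+\lambda|\tilde U-U|_s^2\big\}.
$$
We only consider families for which this is measurable in $s$. Such a family is a \emph{symbol} if each $q_s$, extended by $+\infty$, is lower semicontinuous.

\begin{lem}\label{symbols}
An energy $F$ is axial if and only if there is a symbol $f$ such that
\begin{equation}\label{repr}
F(u)=\int_\R f_{\xi^2}(U_u(\xi))\,d\xi .
\end{equation}
The same formula then links $F^\lambda$ and $f^\lambda$. If axial energies $F_n$ converge to $F$, then $F$ is axial and, along a subsequence, $f_{n,s}\to f_s$ in the sense of Mosco for a.e.\ $s$.
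\end{lem}

\begin{proof}
Let $Ru$ be the minimizer in \eqref{yosida} for $\lambda=1$. By the spectral theorem, $F\mapsto R$ is a bijection onto the self-adjoint operators with $0\le R\le1$. Moreover $F^\lambda$ is the form of $\lambda(1-R)(1-R+\lambda R)^{-1}$, and $F=\sup_\lambda F^\lambda$.

Invariance under translations means that $R$ is a Fourier multiplier $R(\xi)$. As $R$ is real, $R(-\xi)=\overline{R(\xi)}$. Invariance under the reflection means that $R(-\xi)=JR(\xi)J$ with $J=\mathrm{diag}(1,1,-1)$. Together, these identities say that in the variables $U_u$ the multiplier is real and even in $\xi$. The same bijection on $(H,|\cdot|_s)$ now defines $f_s$ and gives \eqref{repr}, first for $F^\lambda$ and then for $F$. Finally, strong convergence of the $R_n$ preserves the invariances. Testing on a countable dense set, it yields a subsequence whose multipliers converge strongly for a.e.\ $\xi$.
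\end{proof}

Fix a dense sequence $(\lambda_k,u_k)$ in $(0,\infty)\times L^2(\Omega;\R^3)$ and define the pseudo-distance
$$
d(q,\tilde q)=\sum_k2^{-k}\min\Big\{1,\Big|\int_\R\big(q^{\lambda_k}_{\xi^2}-\tilde q^{\lambda_k}_{\xi^2}\big)(U_{u_k}(\xi))\,d\xi\Big|\Big\}.
$$
On symbols, $d$ metrizes the convergence of the energies. Since $0\le q_s^\lambda(U)\le\lambda|U|_s^2$, pointwise convergence of all the $q_s^\lambda$ for a.e.\ $s$ implies convergence for $d$.

The symbol of $F^\eps_\B$ is $\int_\omega\B[E^\eps_sU]\,dx'$, with domain $H^1(\omega;\R^3)$, where
\begin{equation}\label{strain}
(E_s^\eps U)'=\frac{e(v)}{\eps^2},\qquad (E_s^\eps U)''=\frac{\sqrt s}{2\eps}\,(\nabla w-v),\qquad (E^\eps_sU)_{33}=sw .
\end{equation}
A factor of modulus one has been dropped from the second entry, which is legitimate because $\B$ is monoclinic.

\section{Main results}\label{results}

\subsection{The rod problem}

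A \emph{complete Bernstein function} is a function of the form
\begin{equation}\label{cbf}
b(z)=\int_{[0,\infty]}\frac{z(1+\tau)}{z+\tau}\,d\mu(\tau),\qquad z>0,
\end{equation}
where $\mu$ is a finite nonnegative measure and the integrand equals $z$ at $\tau=\infty$. We use three facts from \cite[Chapters 6 and 7]{SSV}. The measure $\mu$ is unique. A function $b\ge0$ has the form \eqref{cbf} if and only if it extends analytically to the complement of $(-\infty,0]$, with $\operatorname{Im}b\ge0$ in the upper half-plane. The class is closed under finite pointwise limits. Since its members are nonnegative and concave, convergence almost everywhere is enough in the last statement.

\begin{thm}\label{rod}
Let $\eps_n\to0$. For an energy $F$ the following are equivalent.
\begin{itemize}
\item[(i)] $F$ is the limit of $F^{\eps_n}_{a_n\C}$ for some functions $a_n$.
\item[(ii)] $F$ is the limit of $F^{\eps_n}_{\B_n}$ for some two-phase composites $\B_n$.
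\item[(iii)] $F$ is axial, and for all $\lambda>0$ and $U\in H$ there is a complete Bernstein function $b$ such that $f_s^\lambda(U)=b(s^2)$ for a.e.\ $s$.
\item[(iv)] $F$ is a limit of axial energies whose symbols are finite sums
\begin{equation}\label{foster}
\sum_i\frac{s^2}{s^2+\tau_i}\,\langle U,g_i\rangle^2,\qquad \tau_i>0,\quad g_i\in H.
\end{equation}
\end{itemize}
If $f_s$ is finite on $H$ for a.e.\ $s$, then $f_s^\lambda$ may be replaced by $f_s$ in {\rm(iii)}.
\end{thm}

\begin{rem}\mbox{}
\begin{itemize}
\item The multiplier $\xi^4/(\xi^4+\tau)$ in \eqref{foster} is that of
$$
V\mapsto\min_\zeta\int_\R|\zeta-V|^2+\tau^{-1}|\zeta''|^2\,dx_3,
$$
the energy of a beam tied to $V$ by springs. Couplings of this kind are familiar from fiber-reinforced media \cite{BB,BG}. By the theorem they generate all limit models, including those for shear and torsion.
\item Let $V(x_3)$ be the mean of $u_1$ over $\omega$. The law $\int m(\xi)|\hat V|^2d\xi$, with $m$ even, is attainable if and only if $m(\xi)=b(\xi^4)$ with $b$ as in \eqref{cbf}. Thus $|\xi|^{2p}$ is attainable exactly for $0\le p\le2$, and Timoshenko's law $\xi^4/(1+\xi^2)$ is attainable. The gradient beam $\xi^4+\xi^6$ is not. Nor is the bounded non-local law $1-e^{-\xi^2}$, because $\operatorname{Im}e^{-\sqrt z}$ changes sign in the upper half-plane.
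\item For the mean of $u_3$ the condition reads $\xi^2m(\xi)=b(\xi^4)$. It excludes an energy quadratic in the gradient of the axial stretch.
\end{itemize}
\end{rem}

\subsection{The homogenization problem}

\begin{thm}\label{hom}
An energy $F$ is a limit of energies $F^1_{\B_n}$ if and only if it is axial. In that case the $\B_n$ can be taken to be three-phase composites.

If moreover $\omega$ is the torus and $F$ is invariant under all translations, then the three-phase composites $\B_n$ can be taken $r_n\mathbb Z^2$-periodic, with $r_n\to0$.
\end{thm}

The next result shows that the nearly incompressible phase cannot be omitted. Its hypothesis holds for two-phase composites. It also holds for isotropic constituents whose Poisson's ratios stay in a compact subset of $(-1,\frac12)$.

\begin{thm}\label{bounds}
Let $F$ be the limit of $F^1_{\B_n}$, where
$$
a_n(x')|E|^2\le\B_n(x')[E]\le\kappa\,a_n(x')|E|^2
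$$
for some constant $\kappa$ and arbitrary positive functions $a_n$. Then, for $s$ and $\tilde s$ outside a null set, the symbol of $F$ has the following properties.
\begin{itemize}
\item[(a)] If $s<\tilde s$, then $f_s\le\kappa f_{\tilde s}$ and $f_{\tilde s}\le\kappa(\tilde s/s)^2f_s$.
\item[(b)] If $U$ and $\tilde U$ have finite energy and their supports are at distance $\delta$, then the bilinear form of $f_s$ satisfies
$$
|f_s(U,\tilde U)|\le C e^{-c\sqrt s\,\delta}\,f_s(U)^{1/2}f_s(\tilde U)^{1/2},
$$
where $C,c>0$ depend only on $\kappa$.
\end{itemize}
\end{thm}

\begin{rem}\mbox{}
\begin{itemize}
\item By Theorem \ref{hom}, periodic arrays of parallel isotropic fibers yield $\int|\nabla^mu|^2$ for every $m$, all nonnegative centrosymmetric isotropic strain gradient energies, and all peridynamic energies with a nonnegative radial kernel. By Theorem \ref{bounds}, neither $\int|\partial_3^3u_1|^2$ nor $\int|\partial_3^2u_3|^2$ can be reached with bounded $\kappa$.
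\item No condition on rigid motions appears, since no nonzero rigid motion lies in $L^2(\Omega)$. An infinitely long and very stiff fiber acts as a support.
\item Theorem \ref{hom} applies to each cross-section $\eps_n\omega$. By a diagonal argument, three-phase composites give every axial energy in the rod problem as well.
\item Our composites are not uniformly coercive, and we do not estimate the contrast they require. We also leave open the exact closure of the two-phase composites for $\eps=1$, for which Theorem \ref{bounds} gives only necessary conditions.
\end{itemize}
\end{rem}

\section{The rod problem: proofs}\label{rodproofs}

Constants $c$ may depend on $\C$, $\omega$, $s$ and other fixed data. They do not depend on $\eps$, or on the parameters $r,l,\eta$ introduced below, unless a subscript says so.

We begin with the necessity of (iii). For a smooth function $\varphi(x')$ define
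$$
T_\varphi(v,w)=(\varphi v-w\nabla\varphi,\ \varphi w).
$$
One has $T_\varphi T_\psi=T_{\varphi\psi}$. If $(\tilde v,\tilde w)=T_\varphi(v,w)$ and $\gamma=\nabla w-v$, then
\begin{equation}\label{module}
e(\tilde v)=\varphi\,e(v)-\nabla\varphi\odot\gamma-w\nabla^2\varphi,\qquad \nabla\tilde w-\tilde v=\varphi\gamma+2w\nabla\varphi .
\end{equation}
Thus the strain of $T_\varphi U$ at a point depends only on the strain of $U$ at that point.

Let $\C^0$ be the tensor \eqref{square} with $N$ replaced by $0$.

\begin{lem}\label{poisson}
Let $f$ and $\mathring f$ be the symbols of $F^\eps_{a\C}$ and $F^\eps_{a\C^0}$. For fixed $s,\lambda,U$ we have $f_s^\lambda(U)-\mathring f_s^\lambda(U)\to0$ as $\eps\to0$, uniformly with respect to $a$.
\end{lem}

\begin{proof}
Take $\varphi=1+\frac12\eps^2s\,Nx'\cdot x'$. For small $\eps$, the map $T_\varphi$ is a bijection of $H^1(\omega;\R^3)$, and as an operator on $H$ it differs from the identity by $O(\eps^2)$. Let $Z\in H^1(\omega;\R^3)$, $E=E_s^\eps Z$ and $\tilde E=E^\eps_sT_\varphi Z$. By \eqref{strain} and \eqref{module},
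\begin{gather*}
\tilde E'+\tilde E_{33}N=\varphi E'-2\eps\sqrt s\,Nx'\odot E''+(\varphi-1)E_{33}N,\\
\tilde E''=\varphi E''+\eps\sqrt s\,E_{33}Nx',\qquad \tilde E_{33}=\varphi E_{33}.
\end{gather*}
Hence $|\C[\tilde E]-\C^0[E]|\le c\eps\,\C^0[E]$ at every point. Multiplying by $a$ and integrating, we get $|f_s(T_\varphi Z)-\mathring f_s(Z)|\le c\eps\mathring f_s(Z)$. The minimizers defining $f_s^\lambda(U)$ and $\mathring f_s^\lambda(U)$ have energy at most $\lambda|U|_s^2$ and norm at most $2|U|_s$. It remains to use their images under $T_\varphi^{-1}$ and $T_\varphi$ as competitors in the other problem.
\end{proof}

\begin{lem}\label{pick}
With the same notation, $\mathring f_s^\lambda(U)$ is a complete Bernstein function of $s^2$.
\end{lem}

\begin{proof}
Let $U=(v,w)$. For $X=(\tilde v,\tilde w,t)\in H^1(\omega;\R^3)\times\R$ set
\begin{align*}
q_0(X)&=\eps^{-4}\int_\omega a\,\C'[e(\tilde v)]\,dx'+\lambda\|\tilde v-tv\|^2,\\
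q_1(X)&=(2\eps)^{-2}\int_\omega a\,\C''[\nabla\tilde w-\tilde v]\,dx'+\lambda\|\tilde w-tw\|^2,\qquad q_2(X)=\int_\omega aY\tilde w^2dx'.
\end{align*}
Then $\mathring f_s^\lambda(U)$ is the minimum of $q_0+sq_1+s^2q_2$ on $\{t=1\}$. Extend the $q_k$ to Hermitian forms and let $Q_z=q_0+\sqrt z\,q_1+zq_2$ for $z=|z|e^{i\theta}\ne0$, $|\theta|<\pi$. The real part of $e^{-i\theta/2}Q_z$ dominates a positive multiple of $q_0+q_1+q_2$. By Korn's inequality it is coercive on $\{t=0\}$.

The Lax--Milgram theorem gives a unique $X_z\in\{t=1\}$, analytic in $z$, such that $Q_z(X_z,\cdot)$ vanishes on $\{t=0\}$. The function $b(z)=Q_z(X_z,(0,0,1))$ is analytic, and $b(s^2)=\mathring f_s^\lambda(U)$. Also
$$
b(z)=Q_z(X_z,X_z)=q_0(X_z)+\sqrt z\,q_1(X_z)+z\,q_2(X_z),
$$
so that $\operatorname{Im}b(z)\ge0$ when $\operatorname{Im}z>0$.
\end{proof}

We turn to the constructions. Lemmas \ref{measure}--\ref{criterion} hold for every $\C$ and also on the torus, and will be used again in Section \ref{homproofs}.

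Let $t,n$ be orthonormal vectors of $\R^2$. The laminate with normal $n$ of $\A$ and $\B/\theta$, in the proportions $1-\theta$ and $\theta$, has the effective tensor
\begin{equation}\label{laminate}
E\mapsto\min_{p\in\R^3}\Big\{(1-\theta)\,\A\Big[E-\frac{\theta}{1-\theta}\,p\odot n\Big]+\B[E+p\odot n]\Big\},
\end{equation}
see \cite{Al,FM}. If $\B$ is positive definite, the minimizing $p$ stays bounded as long as $\A$ does. Hence \eqref{laminate} is continuous in $(\A,\B)$ at such points. As $\theta\to0$ it tends, uniformly for bounded $\A$, to
\begin{equation}\label{membrane}
\A+\B_t,\qquad\text{where}\quad \B_t[E]=\min_{p\in\R^3}\B[E+p\odot n].
\end{equation}
The membrane tensor $\C_t$ is a positive definite form in $(E_{tt},E_{t3},E_{33})$. The sum $\C_+$ of three tensors $\C_t$ with pairwise non-parallel directions is positive definite.

Let $\G_j$ be the set of tensors obtained from the two (or three) phases with index $j$ by finitely many such laminations. We call $\B$ \emph{reachable} with two (or three) phases if $\dist(\B,\G_j)\to0$ as $j\to\infty$. The reachable tensors form a closed set containing $0$. If $\A$ is reachable and $k>0$, so is $\A+k\C_t$: take $\B=k\C$ and $\theta=k/j$ in \eqref{laminate}. Therefore the closed convex cone $\K_2$ generated by the $\C_t$ consists of tensors reachable with two phases.

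Let $\K\supset\K_2$ be a closed convex cone of tensors reachable with two (or three) phases. A \emph{structure} is a finite $\K$-valued measure $\M$ with compact support in $\omega$. Its energy is defined on smooth fields only, by
$$
\Phi_s(U)=\int_\omega d\M\,[E_s^\eps U],\qquad U\in C^\infty(\bar\omega;\R^3).
$$
A structure never depends on $s$, and we often omit this index from $\Phi_s$.

\begin{lem}\label{measure}
For fixed $\eps$, the family $\Phi$ is a limit for $d$ of symbols of two-phase (or three-phase) composites. If $\M$ is $r\mathbb Z^2$-periodic on the torus, the composites can be taken $r\mathbb Z^2$-periodic.
\end{lem}

\begin{proof}
Let $\rho_h$ be an even mollifier and $\B_h=\M*\rho_h+h\C_+$, and let $f_h$ be the symbol of $F^\eps_{\B_h}$. For smooth $Z$ we have $f_{h,s}(Z)\to\Phi_s(Z)$, so $\limsup_h f^\lambda_{h,s}(U)\le\Phi_s^\lambda(U)$. For $Z\in H^1(\omega;\R^3)$, extended by zero, and small $h$, Jensen's inequality gives
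$$
\Phi_s(Z*\rho_h)\le f_{h,s}(Z),\qquad |(Z-U)*\rho_h|_s\le|Z-U|_s .
$$
Hence $f^\lambda_{h,s}(U)\ge\Phi_s^\lambda(U*\rho_h)\to\Phi_s^\lambda(U)$, and $d(f_h,\Phi)\to0$.

The field $\B_h$ is continuous, uniformly positive definite and $\K$-valued. It is thus a uniform limit of piecewise constant fields with values in $\G_j$, $j\to\infty$, and the symbols converge. Now fix $j$, and on each piece replace the laminate by finer and finer layers of its two ingredients. The symbols converge for every $s$ by periodic homogenization at bounded contrast, because the terms without derivatives in \eqref{strain} are compact. Repeating this step finitely many times leaves only the pure phases. All these operations can be performed periodically.
\end{proof}

Our basic element is the \emph{web} on a segment $\sigma=[p,y]$ with unit direction $t$. It is the measure $\C_t\,\mathcal H^1|_\sigma$, and in three dimensions it is a thin flat strip. With $v_t=v\cdot t$, its energy $W_\sigma(U)$ is comparable to
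$$
\int_\sigma\eps^{-4}|\partial_tv_t|^2+\eps^{-2}|\partial_tw-v_t|^2+w^2 .
$$
Integration along $\sigma$ gives, for segments of bounded length $|\sigma|$,
\begin{align}
|v_t(y)-v_t(p)|^2&\le c\,\eps^4|\sigma|\,W_\sigma(U),\label{web1}\\
|w(y)-w(p)-v(p)\cdot(y-p)|^2&\le c\,\eps^2|\sigma|\,W_\sigma(U),\label{web2}\\
|v_t(p)|^2&\le c_\sigma W_\sigma(U).\label{web3}
\end{align}
To obtain \eqref{web3}, apply \eqref{web2} to subsegments. It shows that an affine function with slope $v_t(p)$ has squared $L^2(\sigma)$ norm at most $cW_\sigma(U)$.

The structures will consist of finitely many disjoint compact \emph{components} in $\omega$, joined by a truss. Each component is a segment, a rectangle, or a square with a polygonal tail, so the complement $O$ of their union in $\omega$ is connected. Finitely many boundary points of the components are chosen as \emph{terminals}. Each is the vertex of an open sector contained in $O$. A \emph{signal} is a linear function of the values of $v$ at the terminals.

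The next lemma is a variant, with supports, of the network constructions in \cite{MiS,GMO}.

\begin{lem}\label{truss}
Given finitely many signals $L_i$, there are finitely many segments, called bars and anchors, with the following properties. They lie in $O$, except that bars may end at terminals, and:
\begin{itemize}
\item[(a)] each $L_i(v)$ is a linear combination of the elongations $v_t(y)-v_t(p)$ of the bars $[p,y]$ and of the values of $v_t$ at endpoints of the anchors;
\item[(b)] any terminal values for which all $L_i$ vanish are attained by a smooth field $v$ such that $v_t$ is constant on each bar and zero on each anchor.
\end{itemize}
If components, terminals and the family of signals are invariant under a finite group of translations of the torus, the truss can be taken invariant.
\end{lem}

\begin{proof}
For each nonzero signal $L$ of the family draw a tree with straight edges, which may cross. It has two leaves at every terminal on which $L$ depends, and the rest of it lies in $O$. Its inner nodes have degree two or three, and every edge has an endpoint of degree two. This is possible because $O$ is connected. The edges are the bars.

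We place the inner nodes generically. Then the edges at a node are pairwise non-parallel, and, apart from common endpoints, the edges of all the trees meet only in transversal crossings of two edges. Moreover $L(v)=\sum_kc_k\,t_k\cdot v(p_k)$ with all $c_k\neq0$, where the $p_k$ are the leaves and $t_k$ is the direction in which the edge arrives at $p_k$.

Assign a nonzero force $N_e$ to each edge $e$, equal to $c_k$ at the leaf $p_k$, in such a way that the nodes of degree three are in equilibrium. These conditions concern disjoint sets of edges, so they can all be met. Then
\begin{equation}\label{work}
\sum_eN_e\,(\text{elongation of }e)=L(v)+\sum_pR_p\cdot v(p),
\end{equation}
where $p$ runs over the nodes of degree two. The resultant $R_p$ is nonzero and parallel to neither edge at $p$. Attach to $p$ an anchor in the direction $R_p$, so short that it meets nothing else. This proves (a).

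For (b), consider in each tree the linear system for the displacements of the inner nodes which states that all elongations and all $R_p\cdot v(p)$ vanish. It is solvable provided that every combination of the equations in which the unknowns cancel is satisfied. Exactly three pairwise non-parallel segments meet at each inner node, so in such a combination any one of their coefficients determines the other two. The tree being connected, the combination is a multiple of the one given by \eqref{work}, which reads $L(v)=0$. Hence the system is solvable.

At a crossing, the two bars prescribe two independent components of $v$, which fixes $v$ there. Take $v$ constant near each terminal, each crossing, and each node together with its anchor. Along the remaining parts of the bars interpolate by smooth convex combinations. This keeps $v_t$ constant, and the resulting field extends smoothly to $\bar\omega$.

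In the invariant case, draw a tree for one signal in each orbit and take all its translates. For generic nodes the slopes are irrational, so distinct translates of an edge are disjoint, and the whole family is again in general position.
\end{proof}

\begin{lem}\label{glue}
Let $\M=\sum_i\M_i$ be a finite sum of structures, with energies $\Phi_i$, carried by compact sets $K_i$. Assume that any two of these sets have finitely many common points, and that $\M$ has no atom at such points. Let $U_i$ be smooth fields whose values agree at the common points. Then for each $\delta>0$ there is a smooth $U$ with
$$
\Phi(U)\le\sum_i\Phi_i(U_i)+\delta,\qquad \Big\|U-\sum_i\chi_{K_i}U_i\Big\|\le\delta .
$$
\end{lem}

\begin{proof}
Near a common point $p$ replace $U_i$ by $U_i-\zeta((\cdot-p)/h)(U_i-U_i(p))$, where the cut-off $\zeta$ equals $1$ near $0$. The gradients stay bounded, and the mass of the region concerned tends to zero with $h$. So the energies change arbitrarily little. The modified fields fit together into a smooth field on a neighbourhood of $\bigcup K_i$, which we cut off outside a much smaller neighbourhood.
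\end{proof}

We now describe the components that read the displacement. Let $1/r$ be a large integer. In each cell $r(k+[0,1]^2)$, $k\in\mathbb Z^2$, contained in $\omega$, place a concentric closed square $P$ of side $\varrho=r-4r^2$, called a \emph{pad}. The union $D_r$ of the pads satisfies $|\omega\setminus D_r|\to0$. Let $p_0$ be the lower left corner of $P$ and set
$$
p_1=p_0+\varrho e_1,\quad p_2=p_0+\varrho e_2,\quad p_3=p_0-r^2e_1,\quad p_4=p_3-r^2e_2 .
$$
The component is $P\cup[p_0,p_3]\cup[p_3,p_4]$, with terminals $p_0,p_1,p_2,p_3$. It carries three fans of webs, two further webs and an atom at $p_4$:
$$
\Phi_P(U)=\sum_{k=0}^2\int_PW_{[p_k,y]}(U)\,dy+rW_{[p_0,p_3]}(U)+rW_{[p_3,p_4]}(U)+\C_{e_2}[E^\eps_sU(p_4)].
$$
The tail converts $w$ into a planar displacement. Define $IU=0$ outside $D_r$ and, for $y\in P$,
\begin{align*}
(IU)_\alpha(y)&=\varrho^{-1}\big(v(p_0)\cdot(y-p_0)-v(p_\alpha)\cdot(y-p_\alpha)\big),\\
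(IU)_3(y)&=v(p_0)\cdot(y-p_3)+v(p_3)\cdot(p_3-p_4).
\end{align*}
For every $g\in H$, the quantity $\langle IU,g\rangle$ is a signal.

\begin{lem}\label{pads}
\begin{itemize}
\item[(a)] All smooth $U$ satisfy $\|\chi_{D_r}U-IU\|^2\le c\,r\sum_P\Phi_P(U)$.
\item[(b)] Given a smooth $U$, there are smooth fields $U_P$, independent of $\eps$, such that $IU_P=U_P$ on $P$, $\sum_P\Phi_P(U_P)\le c\,r$, and $U^r:=\sum_P\chi_PU_P\to U$ in $H$ as $r\to0$.
\end{itemize}
\end{lem}

\begin{proof}
For $y\in P$ we have
$$
\varrho\,\big(v_\alpha-(IU)_\alpha\big)(y)=(v(y)-v(p_0))\cdot(y-p_0)-(v(y)-v(p_\alpha))\cdot(y-p_\alpha).
$$
With the abbreviation $\Delta(p,y)=w(y)-w(p)-v(p)\cdot(y-p)$, we also have
$$
\big(w-(IU)_3\big)(y)=\Delta(p_0,y)-\Delta(p_0,p_3)-\Delta(p_3,p_4)+w(p_4).
$$
By \eqref{web1} and \eqref{web2}, $|U-IU|^2(y)\le cr\sum_kW_{[p_k,y]}(U)+c\,\Phi_P(U)$. Integration over $P$ gives (a).

For (b), let $v^0=v(p_0)$, $\ell(y)=w(p_0)+v^0\cdot(y-p_0)$ and $m=r^{-2}\ell(p_3)-v^0_2$. Let $\zeta(y_1)$ be smooth, equal to $0$ on $P$ and to $1$ near $[p_3,p_4]$. Set
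$$
U_P(y)=\big(v^0+m\zeta e_2,\ \ell(y)+m\zeta\,(y-p_0)\cdot e_2\big).
$$
Then $IU_P=U_P$ on $P$. Along every web of the component, $U_P$ has $E_{tt}=E_{t3}=0$. Its third component is bounded there, uniformly in $r$, and vanishes at $p_4$. The webs have total mass $O(r^3)$, so $\Phi_P(U_P)\le cr^3$. There are $O(r^{-2})$ pads, and $|U_P-U|\le cr$ on $P$.
\end{proof}

The structures below contain the pads, and depend on $r$ and on further parameters. These tend to zero along sequences, one after the other, $r$ being the last. We write $o(1)$ for a quantity whose absolute value has iterated upper limit zero for each fixed $s$.

\begin{lem}\label{criterion}
Let $f$ be a symbol made of bounded forms of finite rank. Assume that for every $s$:
\begin{itemize}
\item[(L)] $f_s(IU)\le(1+o(1))\Phi_s(U)$, uniformly over smooth $U$;
\item[(U)] for each smooth $U$ there are smooth fields $\tilde U$ with $\|\tilde U-U^r\|=o(1)$ and $\Phi_s(\tilde U)\le f_s(U^r)+o(1)$.
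\end{itemize}
Then $d(\Phi,f)=o(1)$.
\end{lem}

\begin{proof}
Since $f_s$ has finite rank and $|\omega\setminus D_r|\to0$, we have $f_s(\chi_{\omega\setminus D_r}U)\le o(1)\|U\|^2$. Together with (L) and Lemma \ref{pads}(a) this gives
$$
f_s(U)^{1/2}\le(1+o(1))\Phi_s(U)^{1/2}+o(1)\|U\| .
$$
In the infimum defining $\Phi_s^\lambda(Z)$ only fields with $\Phi_s(U)+\lambda|U-Z|_s^2\le\lambda|Z|_s^2$ matter. Hence $\Phi_s^\lambda(Z)\ge f_s^\lambda(Z)-o(1)$. The opposite inequality follows from (U), because $U^r\to U$, $f_s$ is continuous and smooth fields are dense. We conclude by Fatou's lemma, applied once for each parameter with the majorant $\lambda|Z|_s^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rod}]
Clearly (ii) implies (i).

\emph{(i) implies (iii).} By Lemma \ref{symbols}, $F$ is axial and, along a subsequence, $f^\lambda_{n,s}(U)\to f_s^\lambda(U)$ for a.e.\ $s$. By Lemmas \ref{poisson} and \ref{pick}, $f_s^\lambda(U)$ is then the a.e.\ limit of complete Bernstein functions of $s^2$. If the $f_s$ are finite, letting $\lambda\to\infty$ gives the same conclusion for $f_s(U)$.

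\emph{(iii) implies (iv).} The forms $f^\lambda_s$ increase to $f_s$ as $\lambda\to\infty$, and so converge in the sense of Mosco. We may therefore assume that the $f_s$ are bounded and that each $f_s(U)$ is a.e.\ a complete Bernstein function of $s^2$. This case also settles the last assertion of the theorem.

Let $\Pi$ run through finite rank orthogonal projections increasing to the identity of $H$. The operators of the forms $f_s(\Pi\,\cdot)$ converge strongly to that of $f_s$, so it suffices to treat $f_s(\Pi\,\cdot)$. By polarization and the uniqueness in \eqref{cbf},
$$
f_s(\Pi U)=\int_{[0,\infty]}\frac{s^2(1+\tau)}{s^2+\tau}\,\langle d\mu(\tau)\Pi U,\Pi U\rangle\qquad\text{for a.e.\ }s,
$$
where $\mu$ is a finite measure with values in the nonnegative operators on the range of $\Pi$. Approximate $\mu$ weakly by finite sums of atoms in $(0,\infty)$ and diagonalize their weights. This gives symbols of the form \eqref{foster} that converge for a.e.\ $s$.

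\emph{(iv) implies (ii).} The energies satisfying (ii) form a closed set, so we may assume that $f$ is given by \eqref{foster}. By Lemma \ref{poisson} we may also assume that $\C=\C^0$. Then $\C_{e_1}[E]=kE_{11}^2+k'E_{13}^2+YE_{33}^2$ with $k,k'>0$. We build a $\K_2$-valued structure, and let first $\eps=\eps_n$ and then $r$ tend to zero.

For each $i$ place between the pads a horizontal segment with left end $q$, midpoint $q'$ and right end $q''$. Its length $2l$ depends only on $r$, and $q$ is its only terminal. It carries a spring followed by an I-beam:
$$
\Phi_i(U)=\frac{\eps^4l}{k}W_{[q,q']}(U)+\eps W_{[q',q'']}(U)+\frac2{Y\tau_il^2}\sum_{p\in\{q',q''\}}\C_{e_1}[E_s^\eps U(p)].
$$
Let $V_i=v_1(q)$, and apply Lemma \ref{truss} to the signals $L_i=V_i-\langle IU,g_i\rangle$. Give each bar $\sigma$ the energy $\eps^3W_\sigma$ and each anchor the energy $\eps^{-1}W_\sigma$. Let $\Phi$ be the total energy of the pads, the beams and the truss.

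We check (L). By Lemma \ref{truss}(a), \eqref{web1} and \eqref{web3}, we have $|L_i|^2\le c_r\eps\,\Phi(U)$. Put $m=(w(q'')-w(q'))/l$. The first and last terms of $\Phi_i$ give
$$
\Phi_i(U)\ge(v_1(q')-V_i)^2+\frac{s^2}{\tau_i}m^2,
$$
while $|m-v_1(q')|^2\le c_r\eps\,\Phi_i(U)$ by \eqref{web2}. Since
\begin{equation}\label{series}
\min_{x\in\R}\Big\{(x-V_i)^2+\frac{s^2}{\tau_i}x^2\Big\}=\frac{s^2}{s^2+\tau_i}V_i^2,
\end{equation}
the right-hand side of \eqref{series} is at most $(1+o(1))\Phi_i(U)$. Summing over $i$ and using the bound on $L_i$, we obtain (L).

We check (U). On the pads take the fields $U_P$. Set $V_i=\langle U^r,g_i\rangle$ and let $x$ be the minimizer in \eqref{series}. On the $i$-th beam take
$$
v(y)=(\psi(y_1),0),\qquad w(y)=x\,(y_1-q_1'-l/2).
$$
Here $\psi$ is smooth, equals $V_i$ at $q$ and $x$ near $[q',q'']$, and satisfies $l\int_{q_1}^{q'_1}|\psi'|^2\le(x-V_i)^2+r$. The energy of this field exceeds \eqref{series} by at most $r+c_r\eps$.

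All the $L_i$ now vanish. On the truss take $v$ from Lemma \ref{truss}(b), and any smooth $w$ that has the required terminal values and vanishes near the anchors. This field is independent of $\eps$. The anchors cost nothing and the bars cost at most $c_r\eps$. Only the pads have positive area, so Lemma \ref{glue} yields (U).

By Lemmas \ref{criterion} and \ref{measure}, the distance from $f$ to the symbols of the two-phase energies $F^{\eps_n}_\B$ tends to zero. This is (ii).
\end{proof}

\section{The homogenization problem: proofs}\label{homproofs}

In this section $\eps=1$, and we write $E_s$ for $E_s^1$. By \eqref{web3} a stiff web now acts as a support, so it can no longer serve as a bar. The third phase provides a substitute. With the notation \eqref{membrane}, let
$$
\Sb_t=(\T+\C_n)_t .
$$
The tensor $\T+\C_n$ describes a stack of plates separated by a fluid, and is a positive definite form in $(E_{tt},E_{nn},E_{n3},E_{33})$. Hence $\Sb_t$ is a positive definite form in $(E_{tt},E_{33})$ alone. It offers no resistance to shear along the fibers.

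\begin{lem}\label{cone}
The closed convex cone $\K_3$ generated by $\T$, the $\C_t$ and the $\Sb_t$ consists of tensors reachable with three phases.
\end{lem}

\begin{proof}
Let $k>0$. Laminate $j^{-1}\C+j\T$ with $j^{-1}\C$, the latter in the proportion $\theta=1/(jk)$. With $\theta p$ as the new variable, \eqref{laminate} becomes
$$
\min_{p}\Big\{(1-\theta)(j^{-1}\C+j\T)\Big[E-\frac{p\odot n}{1-\theta}\Big]+k\,\C[\theta E+p\odot n]\Big\}.
$$
As $j\to\infty$ this tends to $k\min\{\C[p\odot n]:p\cdot n=\tr E\}$, which is a fixed positive multiple of $k\T[E]$. Thus all positive multiples of $\T$ are reachable, and so are their sums with elements of $\K_2$.

In particular, all positive multiples of the positive definite tensor $\B=k(\T+\C_n+\delta\C_+)$ are reachable. If $\A$ is reachable, so is the laminate \eqref{laminate}, by continuity. Letting $\theta\to0$ and then $\delta\to0$, we find that $\A+k\Sb_t$ is reachable. The lemma follows by induction and closedness.
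\end{proof}

A \emph{strut} on a segment $\sigma=[p,y]$ is the measure $\Sb_t\,\mathcal H^1|_\sigma$. Its energy $S_\sigma(U)$ is comparable to $\int_\sigma|\partial_tv_t|^2+w^2$. In particular
\begin{equation}\label{strut}
|v_t(y)-v_t(p)|^2\le c\,|\sigma|\,S_\sigma(U).
\end{equation}
No derivative of $w$ enters $S_\sigma$, so $w$ can be cut off along a strut at arbitrarily small cost.

Next we describe the \emph{hydraulic cell}. The idea is that a bent incompressible fiber, whose length is fixed on one side, must change its cross-sectional area in proportion to its curvature.

Let $0<l,\eta<1$. Up to a translation, the component is $K=[-l,2l]\times[-2l,3l]$. It has left terminals $(-l,0)$, $(-l,l)$ and right terminals $(2l,0)$, $(2l,l)$. Let $Q=[0,l]^2$ and
$$
\Phi_K(U)=l^{-3}\int_0^lW_{[(0,y),(l,y)]}(U)\,dy+\eta^{-1}\Psi(U),
$$
where $\Psi$ is the sum of the following energies:
\begin{itemize}
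\item the fluid energy $\int_Q\T[E_sU]\,dx'=\int_Q(\operatorname{div}v+sw)^2dx'$;
\item the energy of the web on the left side of $Q$;
\item the pistons, that is, the integral over $y\in(0,l)$ of the energies of the struts joining $(0,y)$ to the two left terminals and $(l,y)$ to the two right terminals;
\item the walls, that is, the integral over $y\in(0,l)$ of the energies of the struts on $\{y\}\times[l,2l]$ and $\{y\}\times[-l,0]$ and of the webs on $\{y\}\times[2l,3l]$ and $\{y\}\times[-2l,-l]$.
\end{itemize}

\begin{lem}\label{cell}
There are signals $\In$ and $\Out$, depending on the four terminals and independent of $s$ and $\eta$, such that:
\begin{itemize}
\item[(a)] $|\Out-s\,\In|\le(c\,l^{1/2}+c_l\,\eta^{1/2})\,\Phi_K(U)^{1/2}$ for all smooth $U$;
\item[(b)] for each $V\in\R$ there is a smooth $U$ with $\In=V$, $\Out=sV$, $\Phi_K(U)\le c\,lV^2$, and $|U|\le c|V|$ on $K$.
\end{itemize}
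\end{lem}

\begin{proof}
Let $p=(2l,0)$, $\tilde p=(2l,l)$ and $z=(l,y)$. Then $le_1=(1-\frac yl)(p-z)+\frac yl(\tilde p-z)$. Define
$$
V^+=\frac1{l^2}\int_0^l\Big(1-\frac yl\Big)v(p)\cdot(p-z)+\frac yl\,v(\tilde p)\cdot(\tilde p-z)\,dy,
$$
so that $V^+=v_1(p)$ whenever $v(p)=v(\tilde p)$. Define $V^-$ in the same way from the left terminals and $z=(0,y)$, with the opposite sign, so that it has the same property. Set
$$
\In=V^-,\qquad \Out=2l^{-2}(V^--V^+).
$$

(a) We write $\approx$ for equality up to an error at most $c_l\Psi(U)^{1/2}\le c_l\eta^{1/2}\Phi_K(U)^{1/2}$. Let $m^-$ and $m^+$ be the means of $v_1$ on the left and right sides of $Q$. The pistons and \eqref{strut} give $m^\pm\approx V^\pm$. The walls, \eqref{strut} and \eqref{web3} show that the integrals of $v_2$ over the top and the bottom of $Q$ are $\approx0$. By the divergence theorem and the fluid term,
\begin{equation}\label{flux}
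l\,(m^--m^+)\approx s\int_Qw\,dx' .
\end{equation}
On the other hand, \eqref{web2} on the horizontal segments and the Cauchy--Schwarz inequality give
$$
\Big|\int_Qw\,dx'-l\int_0^lw(0,y)\,dy-\frac{l^3}2m^-\Big|\le c\,l^2\Big(\int_0^lW_{[(0,y),(l,y)]}\,dy\Big)^{1/2}\le c\,l^{7/2}\Phi_K^{1/2}.
$$
The web on the left side gives $\int_0^lw(0,y)\,dy\approx0$. We insert these estimates in \eqref{flux} and multiply by $2l^{-3}$ to obtain (a).

(b) On $Q$ take
$$
v=\big(V(1-\tfrac12sx_1^2),\,0\big),\qquad w=Vx_1 .
$$
Then $\operatorname{div}v+sw=0$, and $v_2=w=0$ on the left side. Moreover $|E_sU|\le cl|V|$ on $Q$, so the horizontal webs cost at most $clV^2$.

Let $h\ll l$. Keep $v_2=0$, and extend $v_1$ as a smooth function of $x_1$, with derivative bounded by $c|V|$, equal to $V$ for $x_1\le-h$ and to $V(1-\frac12sl^2)$ for $x_1\ge l+h$. Cut off $w$ within distance $h$ of $Q$. Then $\In=V$ and $\Out=sV$, and the webs in the walls cost nothing. The energy density of the struts is bounded uniformly in $h$. It vanishes except on a part of the struts whose mass tends to zero with $h$. It remains to choose $h$ small, depending on $l$ and $\eta$.
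\end{proof}

The last component is a \emph{spring}. It is a segment $[q,q+le_1]$, with both ends as terminals, carrying the density $(l/k)\Sb_{e_1}+\eta^{-1}\C_{e_2}$, where $k=\Sb_{e_1}[e_1\otimes e_1]$. Its signal is $\In=v_1(q+le_1)-v_1(q)$. Since $\C_{e_2}[E]\ge cE_{33}^2$, the density is at least $(1-o(1))\,lE_{11}^2$ as $\eta\to0$. Hence the energy of the spring satisfies
\begin{equation}\label{spring}
\In^2\le(1+o(1))\,\Phi_{\rm spring}(U).
\end{equation}
When $v_1$ is affine and $v_2=w=0$, this energy equals $\In^2$.

\begin{proof}[Proof of Theorem \ref{hom}]
Limits of the energies $F^1_{\B_n}$ are axial by Lemma \ref{symbols}. We prove the converse in three steps.

\emph{Step 1: reduction to polynomial laws.} Let $f$ be any symbol. As in the proof of Theorem \ref{rod}, it is a limit of the symbols $f_s^\lambda(\Pi\,\cdot)$ with $\Pi$ of finite rank. These can be written as $\|M(s)\Pi U\|^2$, where $M(s)$ is the nonnegative square root of an operator on the range of $\Pi$ and is measurable in $s$. By the theorems of Lusin and Weierstrass, $M$ is the a.e.\ limit of matrix polynomials. It is thus enough to approximate symbols of the form
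\begin{equation}\label{poly}
f_s(U)=\sum_i\Big(\sum_{k=0}^ms^k\langle U,g_{ik}\rangle\Big)^2,
\end{equation}
with finitely many $g_{ik}\in H$.

\emph{Step 2: construction.} The structure evaluates \eqref{poly} by Horner's rule. We let $\eta$, $l$ and $r$ tend to zero in this order. For each $i$ place between the pads one spring, with signal $\In_{i0}$, and $m$ hydraulic cells, with signals $\In_{ik}$ and $\Out_{ik}$ for $1\le k\le m$. They fit when $l$ is small. Put $\Out_{i,m+1}=0$ and apply Lemma \ref{truss} to the signals
$$
L_{ik}=\In_{ik}-\Out_{i,k+1}-\langle IU,g_{ik}\rangle,\qquad 0\le k\le m .
$$
Give each bar the energy $\eta^{-1}S_\sigma$ and each anchor the energy $\eta^{-1}W_\sigma$. Together with the pads, this is a $\K_3$-valued structure. Let $\Phi$ be its energy.

By Lemma \ref{truss}(a), \eqref{strut} and \eqref{web3}, we have $|L_{ik}|^2\le c_{r,l}\,\eta\,\Phi(U)$. Moreover
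$$
\In_{i0}-\sum_{k=0}^ms^k\langle IU,g_{ik}\rangle=\sum_{k=0}^ms^kL_{ik}+\sum_{k=1}^ms^{k-1}(\Out_{ik}-s\,\In_{ik}).
$$
By Lemma \ref{cell}(a), the right-hand side is bounded by $o(1)\Phi(U)^{1/2}$. Summing \eqref{spring} over the springs, we obtain (L).

For (U), take the fields $U_P$ on the pads and set
$$
V_{ik}=\sum_{k'=k}^ms^{k'-k}\langle U^r,g_{ik'}\rangle .
$$
In the cell $(i,k)$ take the field of Lemma \ref{cell}(b) with $V=V_{ik}$. Its energy and its $L^2$ norm on the cell tend to zero with $l$. On the $i$-th spring take $v_1$ affine with $\In_{i0}=V_{i0}$, and $v_2=w=0$. The springs cost $\sum_iV_{i0}^2=f_s(U^r)$.

All the $L_{ik}$ vanish, so Lemma \ref{truss}(b) provides $v$ on the truss. We take $w$ there with the required terminal values, bounded by the largest of their moduli, and supported within distance $\eta^2$ of the terminals. For small $\eta$ the anchors cost nothing and the bars cost at most $c_{r,l}\,\eta$. Lemma \ref{glue} gives (U).

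By Lemmas \ref{criterion}, \ref{cone} and \ref{measure}, $f$ is a limit of symbols of three-phase composites. Since $\eta$ and $l$ tend to zero before $r$, the argument remains valid if the representation \eqref{poly} of the fixed symbol $f$ depends on $r$.

\emph{Step 3: periodicity.} Let $\omega$ be the torus and let $F$ be invariant under all translations. Then $f_s$ is invariant under the translations of $\omega$ for a.e.\ $s$. In Step 1 let $\Pi$ be the projection on the trigonometric polynomials of degree at most $d_0$ in each variable. The operators $M(s)$ lie in the finite-dimensional space of operators on the range of $\Pi$ that commute with translations. We choose the coefficients of the approximating polynomials in that space.

Let $M$ now denote one of these polynomials, and let $\Gamma_r=r\mathbb Z^2/\mathbb Z^2$. If $1/r>2d_0$, then
$$
\|M(s)\Pi U\|^2=\sum_{y\in\Gamma_r}\sum_{\iota=1}^3\big(r\,(M(s)\Pi U)_\iota(y)\big)^2 .
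$$
This is a representation \eqref{poly} with $i=(y,\iota)$, in which $g_{(y,\iota)k}$ is the translate by $y$ of $g_{(0,\iota)k}$. Place the springs and cells with $y=0$ inside one cell of the grid, and obtain the others by translation. The components and the signals $L_{ik}$ are then permuted by $\Gamma_r$. By the last assertions of Lemmas \ref{truss} and \ref{measure}, the structure and the composites can be taken $r\mathbb Z^2$-periodic. Since $r$ is arbitrarily small, a diagonal argument completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
By Lemma \ref{symbols} we may assume that $f_{n,s}\to f_s$ for all $s$ outside a null set. For $s<\tilde s$, \eqref{strain} gives $|E_sU|^2\le|E_{\tilde s}U|^2\le(\tilde s/s)^2|E_sU|^2$. So the $f_{n,s}$ satisfy the inequalities in (a), and these pass to $\Gamma$-limits.

For (b) we combine \eqref{module} with the classical method of exponential weights. Fix $s$, and let $U_n\to U$ and $\tilde U_n\to\tilde U$ be recovery sequences. If $Z_n\to Z$ in $H$ with bounded energies, then
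\begin{equation}\label{bilinear}
f_{n,s}(U_n,Z_n)\to f_s(U,Z).
\end{equation}
To see this, apply the lower bound of $\Gamma$-convergence to $U_n+tZ_n$, divide by $t$, and let $t\to0^\pm$. The same holds for $\tilde U_n$.

Let $R=\sqrt s\,\delta-4$. If $R\le0$, the claim follows from the Cauchy--Schwarz inequality. Otherwise let $\rho$ be the mollification at scale $1/\sqrt s$ of
$$
\min\big\{R,\ (\sqrt s\,\dist(\cdot,\supp U)-2)_+\big\}.
$$
Then $\rho=0$ near $\supp U$ and $\rho=R$ near $\supp\tilde U$. Also $|\nabla\rho|\le\sqrt s$ and $|\nabla^2\rho|\le c_0s$, where $c_0$ denotes absolute constants. For $0<\vartheta\le1$ and $\varphi=e^{\vartheta\rho}$, formula \eqref{module} gives
$$
|E_s(T_\varphi U_n)-\varphi E_sU_n|\le c_0\,\vartheta\,\varphi\,|E_sU_n| .
$$
Fix $\vartheta$ so that $c_0\vartheta\sqrt\kappa\le\frac12$. Then
$$
f_{n,s}(U_n,T_\varphi U_n)\ge\frac12\int_\omega e^{\vartheta\rho}\,\B_n[E_sU_n]\,dx' .
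$$
The fields $T_\varphi U_n$ have bounded energies and converge to $T_\varphi U=U$. By \eqref{bilinear},
$$
\limsup_n\int_\omega e^{\vartheta\rho}\,\B_n[E_sU_n]\,dx'\le2f_s(U).
$$
The same argument applies to $\tilde U_n$, with $R-\rho$ in place of $\rho$. The product of the two weights is $e^{\vartheta R}$. Hence \eqref{bilinear} and the Cauchy--Schwarz inequality give
$$
|f_s(U,\tilde U)|=\lim_n|f_{n,s}(U_n,\tilde U_n)|\le2e^{-\vartheta R/2}f_s(U)^{1/2}f_s(\tilde U)^{1/2},
$$
which is (b).
\end{proof}

\end{document}
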